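\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\diam}{{\rm diam}}
\newcommand{\per}{{\rm per}}
\newcommand{\esc}{{\rm esc}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Total Perimeter of Homothets of an Arbitrary Convex Body\\
in an Arbitrary Convex Container}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n)$ be the largest total perimeter of a packing of $n$ positive homothets of a convex body $C$ in a convex body $D$, all touching the boundary of $D$. Dumitrescu and T\'oth proved that $f(n)$ is either $\Theta(1)$ or $\Theta(\log n)$ for planar bodies of bounded description complexity. We determine $f(n)$ up to constant factors for every pair of convex bodies in every dimension, in terms of the logarithmic potential of the surface area measure of $C$. The dichotomy fails in general: the possible growth rates are exactly the nondecreasing concave functions of $\log n$. We also find the optimal trade-off between the total perimeter and the total distance from the boundary, over its whole range. In the plane, we determine $f(n)$ up to an additive $O(\log\log n)$ and show that $f(n)/\ln n$ always converges. For disks in any convex container, $f(n)=\frac3\pi\per(D)\ln n+O(1)$.
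\end{abstract}

\section{Introduction}

Let $C$ and $D$ be \emph{convex bodies} in $\RR^d$, $d\ge2$, that is, compact convex sets with interior points. By a \emph{packing} we mean a family $S$ of positive homothets of $C$ with pairwise disjoint interiors. We write $\per(K)$ for the surface area of a body $K$ (its perimeter if $d=2$), and $\per(S)=\sum_{K\in S}\per(K)$. Let $f(n)=f_{C,D}(n)$ be the supremum of $\per(S)$ over all packings of at most $n$ bodies that lie in the \emph{container} $D$ and touch its boundary $\partial D$.

Dumitrescu and T\'oth~\cite{DT} showed that $f(n)=O(\log n)$ in the plane. Their main theorem concerns planar bodies bounded by finitely many algebraic arcs. For these, $f(n)=\Theta(1)$ if $D$ is a polygon \emph{parallel to} $C$ (the outer normal of each side of $D$ is the outer normal of a side of $C$), and $f(n)=\Theta(\log n)$ otherwise. We remove the restrictions on the bodies and on the dimension, and in the plane we go on to find the leading term.\footnote{We write $\log$ for $\log_2$. The notation $a\lesssim b$ means $a=O(b)$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Implied constants depend only on $C$ and $D$.}

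\paragraph{A formula for all pairs.}
Let $|X|$ denote the $(d-1)$-dimensional measure of $X$. The \emph{surface area measure} $\sigma_K$ of a convex body $K$ assigns to a set of unit vectors the measure of the points of $\partial K$ with outer normal in that set. Put $\mu=\sigma_C/\per(C)$. For a unit vector $u$ and $0\le\delta\le1$, define the \emph{truncated logarithmic potential}
$$U_\delta(u)=\int\log\frac{4}{\max\{\|u-v\|,\delta\}}\dd\mu(v)\ \in[1,\infty].$$
It is large when $C$ is flat in direction $u$.

\begin{theorem}\label{thm:main}
For all convex bodies $C,D\subset\RR^d$ and all $n\ge2$,
$$f_{C,D}(n)\asymp\log n\int\frac{{\rm d}\sigma_D(u)}{U_{1/n}(u)}.$$
\end{theorem}

\paragraph{Classification.}
The formula characterizes both extreme growth rates, and shows what lies between them.

\begin{corollary}\label{cor:class}
In every dimension $d\ge2$ the following hold.
\begin{itemize}
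\item[\rm(i)] $f(n)\asymp\log n$ if $\sigma_D(\{U_0<\infty\})>0$, and $f(n)=o(\log n)$ otherwise.
\item[\rm(ii)] $f$ is bounded if and only if the facets of $D$ cover almost all of $\partial D$, each facet $F$ of $D$ has the same outer normal as a facet $F'$ of $C$, and $\sum_F|F|/|F'|<\infty$.
\item[\rm(iii)] For every pair $C,D$ there is a nondecreasing concave $\psi:[0,\infty)\to(0,\infty)$ such that $f(n)\asymp\psi(\log n)$. Every such $\psi$ occurs, already with $D$ a cube.
\end{itemize}
\end{corollary}

For example, let $D$ be an axis-aligned square, and let $\partial C$ be congruent to the curve $y=\exp(-|x|^{-\alpha})$ near each of its four extreme points in the axis directions. Then $f(n)$ has order $\log n$ for $0<\alpha<1$, order $\log n/\log\log n$ for $\alpha=1$, and order $(\log n)^{1/\alpha}$ for $\alpha>1$. So the dichotomy fails even for smooth, strictly convex $C$. On the other hand, $U_0$ is integrable over the sphere. Hence a container with $C^2$ boundary, whose measure $\sigma_D$ has a nonzero absolutely continuous part, gives $f(n)\asymp\log n$ for every $C$.

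\paragraph{Bodies away from the boundary.}
For $K\subset D$, let $\esc(K)=\dist(K,\partial D)$, and put $\esc(S)=\sum_{K\in S}\esc(K)\,\diam(K)^{d-2}$. In the plane this is the total \emph{escape distance} of~\cite{DT}; in general the weight makes it scale like surface area. Let $f(n,E)$ be the supremum of $\per(S)$ over all packings of at most $n$ bodies in $D$ with $\esc(S)\le E$.

\begin{theorem}\label{thm:esc}
Let $C,D\subset\RR^d$ be convex bodies, $n\ge2$, and $\delta=\max\{1/n,E/\log n\}$. Then
$$f(n,E)\asymp\begin{cases}
\displaystyle\log n\int\frac{{\rm d}\sigma_D(u)}{U_\delta(u)}&\text{if }0\le E\le\log n,\\[3mm]
\sqrt{E\log(2n^{2/d}/E)}&\text{if }\log n\le E\le n^{2/d},\\[1mm]
n^{1/d}&\text{if }E\ge n^{2/d}.
\end{cases}$$
\end{theorem}

The planar bounds in~\cite{DT} are $O(E+\log n)$ in general, and $O((1+E)\log n/\log\log n)$ for polygons parallel to $C$, with a matching construction at $E\asymp1$. For such polygons the first line of Theorem~\ref{thm:esc} has order $\log n/\log(4/\delta)$. In particular, the factor $1+E$ can be dropped for all $E\le(\log n)^{0.99}$.

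\paragraph{The leading term in the plane.}
Let $d=2$, and fix a halfplane with outer normal $u$. A homothet \emph{stands} if it lies in the halfplane and touches its boundary line. Start with an infinite row of standing homothets of period $1$, each a translate of the previous one and touching it. Between any two consecutive bodies insert the standing homothet that touches both, if there is one, and repeat. We call the result the \emph{Ford packing}, since for a disk it consists of the Ford circles~\cite{Ford}. Let $P(u,n)$ be the total perimeter of its $n$ largest bodies in one period (of all of them, if there are fewer).

\begin{theorem}\label{thm:lead}
For all planar convex bodies $C,D$ and all $n\ge4$,
$$\Big|f(n)-\int P(u,n)\dd\sigma_D(u)\Big|\lesssim f(\lceil\log n\rceil)\lesssim\log\log n .$$
The limit $\kappa(u)=\lim_n P(u,n)/\ln n$ exists for every $u$, and $f(n)/\ln n\to\int\kappa\dd\sigma_D$.
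\end{theorem}

We compute $\kappa$ for squares in Section~\ref{ssec:limit}. For disks the error is bounded.

\begin{theorem}\label{thm:disks}
If $C$ is a disk and $D$ is any planar convex body, then $f(n)=\frac3\pi\per(D)\ln n+O(1)$.
\end{theorem}

Two questions remain. We do not find the leading term for $d\ge3$. In the plane, Theorem~\ref{thm:lead} is an asymptotic equality only when $f(\lceil\log n\rceil)=o(f(n))$; this includes all pairs for which $f(n)/\log\log n\to\infty$.

\paragraph{Related previous work.}
We know of no earlier improvement of the bounds in~\cite{DT}. From that paper we take the volume argument for dyadic size classes, and the use of greedy packings and Ford circles for lower bounds. The total perimeter of $n$ disjoint convex bodies of unrestricted shapes was bounded by Pinchasi~\cite{Pin}; see also~\cite{AG}. Novaga, Paolini and Stepanov~\cite{NPS} show that gapless packings with negligible contacts have infinite total surface area.

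The form of Theorem~\ref{thm:main} was suggested by Erickson's estimate of a renewal function by a truncated mean~\cite{Eri}, which our proof does not use. Lemma~\ref{lem:roll} is due to Sch\"utt and Werner~\cite{SW}, following McMullen~\cite{McM}. The number $3/\pi$ is familiar as the density of the Ford circles~\cite{ACZ}. Our proof that Ford packings are optimal (Proposition~\ref{pro:ford}) adapts the usual count of tight constraints at an extreme point. For disks and total area, we recall this optimality question being attributed to Propp and Kenyon, and we claim no priority for the disk case of that proposition.

\section{Preliminaries: Shadows and Normals}

Put $m=d-1$ and $L=\lceil\log n\rceil$. Scale $C$ so that $\diam(C)=1$. A homothet $K$ of diameter $r=r(K)$ then has $\per(K)\asymp r^m$. Let $\rho_D$ be the inradius of $D$, let $h_K$ be the support function of $K$, and let $B(x,t)$ denote a closed ball. Normals are outer unit normals. The normal $u(x)$ of $D$ is unique at almost every $x\in\partial D$.

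We work with a discrete form of the potential. For integers $T\ge0$ let
$$V_T(u)=1+\sum_{j=1}^T\mu(B(u,2^{-j})),\qquad
I_T=\int\frac{{\rm d}\sigma_D(u)}{V_T(u)}=\int_{\partial D}\frac{{\rm d}x}{V_T(u(x))}.$$
Comparing integrands gives $V_T\le U_{2^{-T}}\le V_T+2$. Moreover, $V_T$ is nondecreasing in $T$, while $V_T/(T+1)$ is nonincreasing, being an average of a nonincreasing sequence. Consequently,
\begin{equation}\label{eq:VU}
V_T\asymp U_\delta\ \text{ whenever }\ T+1\asymp\log(4/\delta),\qquad\text{and}\qquad I_T\ge\frac{\per(D)}{T+1}.
\end{equation}

\begin{lemma}\label{lem:count}
Let $S$ be a packing and $\rho>0$.
{\rm(a)} Only $O(1)$ bodies of $S$ with $r(K)\ge\rho$ come within distance $O(\rho)$ of a given point.
{\rm(b)} If $S$ lies in $D$, only $O(\rho^{-m})$ of its bodies satisfy $\rho\le r(K)\le2\rho$ and $\esc(K)\le r(K)$.
\end{lemma}
\begin{proof}
For (a), shrink each body to diameter $\rho$ about its point nearest to the given point, and compare volumes. The bodies in (b) lie within distance $4\rho$ of $\partial D$, in a region of volume at most $4\rho\,\per(D)$.
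\end{proof}

Let $X_\eta$ be the set of points of $\partial D$ that belong to a ball of radius $\eta$ contained in $D$.

\begin{lemma}[\cite{McM,SW}]\label{lem:roll}
For $0<\eta<\rho_D$ we have $|\partial D\setminus X_\eta|\lesssim\eta$. If $x\in X_\eta$ and $y\in\partial D$, then $0\le\ip{x-y}{u(x)}\le\|x-y\|^2/(2\eta)$.
\end{lemma}
\begin{proof}
The convex body $D_\eta=\{z:B(z,\eta)\subset D\}$ contains a translate of $(1-\eta/\rho_D)D$. The nearest point map onto $D_\eta$ is $1$-Lipschitz and takes $X_\eta$ onto $\partial D_\eta$. So $|X_\eta|\ge(1-\eta/\rho_D)^m\per(D)$. The last inequality restates $\|y-x+\eta u(x)\|\ge\eta$.
\end{proof}

The \emph{shadows} of a body $K$ are the sets $N(K,\rho)=\{x\in\partial D:\dist(x,K)\le\rho\}$. The next lemma relates their sizes to the potential.

\begin{lemma}\label{lem:shadow}
Let $K\subset D$ be a homothet of diameter $r$.
\begin{itemize}
\item[\rm(a)] Let $v$ be a normal of $D$ at a point of $\partial D$ nearest to $K$. If $\esc(K)\le2^{-T}r$, then
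$$|N(K,2r)|\gtrsim r^m\qquad\text{and}\qquad\sum_{j=0}^T|N(K,2^{1-j}r)|\gtrsim r^mV_T(v).$$
This also holds when $D$ is a halfspace, and the constants depend only on $C$.
\item[\rm(b)] If $x\in X_\eta\cap N(K,4r)$ and $r/\eta\le t\le1$, then
$|N(K,4tr)|\lesssim r^m\big(\mu(B(u(x),\sqrt t))+\sqrt t\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $w(u,t)$ be the measure of the projection to $u^\perp$ of the cap $\{z\in C:\ip zu\ge h_C(u)-t\}$ of depth $t$. We first show that
\begin{equation}\label{eq:cap}
w(u,t)\ge\tfrac12\sigma_C(B(u,t))\quad(t\le1),\qquad
w(u,t)\le\sigma_C(B(u,s))+O(t/s)\quad(s,t>0).
\end{equation}
Suppose that $z\in\partial C$ has a normal $a\in B(u,t)$, $t\le1$. Then $\ip{z'-z}{u}\le\ip{z'-z}{u-a}\le t$ for all $z'\in C$, so $z$ lies in the cap. On these points the projection is injective and has Jacobian $\ip au\ge1/2$. This gives the first inequality. For the second, let $g\ge0$ be the convex function on the projection of $C$ that measures the distance from the supporting hyperplane to $C$ in direction $-u$. The cap projects onto the convex set $Q=\{g\le t\}$. The points of $Q$ within distance $t/s$ of its relative boundary have measure $O(t/s)$. At almost every other point of $Q$, convexity gives $\|\nabla g\|\le s$, so the corresponding normal lies in $B(u,s)$.

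(a) We have $h_D(v)-h_K(v)\le\esc(K)$. Let $t=2^{-j}$, $0\le j\le T$. A ray of direction $v$ starting in the cap of $K$ of depth $tr$ reaches $\partial D$ within distance $2tr$. Hence $|N(K,2tr)|\ge r^mw(v,t)$. Now use $w(v,1)\gtrsim1$ and~\eqref{eq:cap}.

(b) Let $u=u(x)$ and $y\in N(K,4tr)$. Then $\|x-y\|\le9r$, so $0\le h_D(u)-\ip yu\le41tr$ by Lemma~\ref{lem:roll}. The point of $K$ nearest to $y$ thus lies in the cap of $K$ of depth $45tr$. So $N(K,4tr)$ is contained in a right cylinder $Z$ of height $41tr$ over the $4tr$-neighborhood of the projection of this cap. By monotonicity of surface area,
$|\partial D\cap Z|\le\per(Z)\lesssim r^m(w(u,45t)+t)$. Apply~\eqref{eq:cap} with $s=\sqrt t$.
\end{proof}

The potential can vary wildly between nearby normals. To control this, we show that the distance from the normal to a fixed direction jumps by a large factor in few places.

\begin{lemma}\label{lem:jump}
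There is a constant $A=A(D)\ge1$ with the following property. Let $a$ be a unit vector, $t>0$, and $0<\rho\le\rho_D$. Let $Y$ be the set of all $x\in\partial D$ for which there are a point $y\in\partial D\cap B(x,\rho)$ and normals $u$ at $x$ and $v$ at $y$ with $\|u-a\|\le t$ and $\|v-a\|>At$. Then $Y$ can be covered by $O(\rho^{1-m})$ balls of radius $\rho$, uniformly in $a$ and $t$.
\end{lemma}
\begin{proof}
We may assume $t<2/A$, as otherwise $Y$ is empty. For each $x\in Y$ fix $y,u,v$, and let $e=(v-a)/\|v-a\|$. If $o$ is an incenter of $D$, then $\ip{x-o}{u}\ge\rho_D$ and $\ip{x-o}{v}\ge\rho_D-\rho\ge0$. So $\|u+v\|\ge c:=\rho_D/\diam(D)$. For $A\ge4/c$ we obtain
$$1-\ip ea^2=\|a+v\|^2/4\ge c^2/16.$$
Hence the orthogonal projection $\Pi_e$ onto the plane spanned by $a$ and $e$ satisfies $\|\Pi_ez\|\le b(|\ip za|+|\ip ze|)$ for all $z$, where $b$ depends only on $c$. Set $A=\max\{4/c,8b\}$.

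Let $x,x'\in Y$ and $z=x'-x$, and use primes for the data of $x'$. From $\ip zu\le0\le\ip z{u'}$ we get $|\ip za|\le t\|z\|\le2\|z\|/A$. From $\ip{x'-y}{v}\le0\le\ip{x'-y}{u'}$ we get $\ip{x'-y}{v-a}\le t\|x'-y\|$, and therefore $\ip ze\le\|z\|/A+2\rho$. Symmetrically, $-\ip z{e'}\le\|z\|/A+2\rho$.

Split $Y$ into $O(1)$ classes so that in each class all vectors $e$ are within $1/A$ of one of them, $e_0$. If $x$ and $x'$ are in the same class, then $|\ip z{e_0}|\le2\|z\|/A+2\rho$. Thus $\|\Pi_{e_0}z\|\le\|z\|/2+2b\rho$, and so
$$\|z\|\le2\|z-\Pi_{e_0}z\|+4b\rho .$$
Partition the projection of $D$ to the $(m-1)$-dimensional kernel of $\Pi_{e_0}$ into $O(\rho^{1-m})$ cells of diameter at most $\rho$. The part of the class over each cell has diameter $O(\rho)$.
\end{proof}

\section{Arbitrary Convex Bodies: Proof of Theorem~\ref{thm:main}}

We allow the bodies to lie slightly off the boundary, as this is needed for Theorem~\ref{thm:esc}. By~\eqref{eq:VU}, Theorem~\ref{thm:main} follows from the next two propositions with $T=L$.

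\subsection{Upper Bound}

\begin{proposition}\label{pro:upper}
Let $1\le T\le L$. If $S$ is a packing of at most $n$ bodies in $D$, each with $\esc(K)\le2^{-T}r(K)$, then $\per(S)\lesssim LI_T$.
\end{proposition}
\begin{proof}
Since $LI_T\gtrsim1$, we may discard bodies of total perimeter $O(1)$. Let $S_k$ consist of the bodies with $2^{-k}\le r(K)<2^{1-k}$. By Lemma~\ref{lem:count}(b), $\per(S_k)\lesssim1$. Fix a constant $k_0\ge0$ with $2^{3-k_0}\le\rho_D$. Discard the $O(1)$ nonempty classes with $k<k_0$. Discard also the classes with $k>L$, whose total perimeter is $O(n2^{-Lm})=O(1)$.

For each $K$, fix a point $p_K\in\partial D$ nearest to $K$ and a normal $v_K$ of $D$ there. Let $Z_j(K)$ be the set of unit vectors $a$ such that $\|v_K-a\|>A2^{-j}$, but $\|u-a\|\le2^{-j}$ for some normal $u$ at some point of $N(K,2r(K))$. Put
$$\beta(K)=\frac1T\sum_{j=1}^T\mu(Z_j(K)).$$
For $K\in S_k$, the set $N(K,2r(K))$ lies in $B(p_K,2^{3-k})$. Lemma~\ref{lem:jump} with $\rho=2^{3-k}$ and Lemma~\ref{lem:count}(a) therefore show that, for fixed $a$ and $j$, only $O(2^{k(m-1)})$ bodies $K\in S_k$ have $a\in Z_j(K)$. Integrating over $a$ and averaging over $j$ gives $\sum_{K\in S_k}\beta(K)\lesssim2^{k(m-1)}$. So the bodies of $S_k$ with $\beta(K)>2^{-k/2}$ have total perimeter $O(2^{-k/2})$. Discard them for every $k$.

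Let $K\in S_k$ be a remaining body of diameter $r$. For almost every $x\in N(K,2r)$,
$$V_T(u(x))\le1+\sum_{j=1}^T\mu(B(v_K,A2^{-j}))+T\beta(K)\lesssim V_T(v_K)+T2^{-k/2}.$$
On the other hand, Lemma~\ref{lem:shadow}(a) gives
$$r^m\big(V_T(v_K)+T2^{-k/2}\big)\lesssim\sum_{j=0}^T|N(K,2^{1-j}r)|+T2^{-k/2}|N(K,2r)|.$$
Dividing, we obtain
$$r^m\lesssim\sum_{j=0}^T\int_{N(K,2^{1-j}r)}\frac{{\rm d}x}{V_T(u(x))}
+T2^{-k/2}\int_{N(K,2r)}\frac{{\rm d}x}{V_T(u(x))}.$$
Now sum over $K$. If $x\in N(K,2^{1-j}r)$ and $i=k+j$, then $\dist(x,K)\le2^{2-i}$ and $r\ge2^{-i}$. By Lemma~\ref{lem:count}(a), each pair $(x,i)$ occurs $O(1)$ times. As $0\le i\le2L$, the first terms add up to $O(LI_T)$. Likewise, the second terms add up to $O(\sum_kT2^{-k/2}I_T)=O(TI_T)$.
\end{proof}

\subsection{Lower Bound}

For bounded $n$, one body touching $\partial D$ gives all the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:esc}. So we assume that $n$ is large.

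\begin{proposition}\label{pro:lower}
Suppose that $1\le T\le2L$ and $\eps=2^{-T}$, or that $T=L$ and $\eps=0$. There is a packing $S$ of at most $n$ bodies in $D$, each with $\esc(K)=\eps\,r(K)$, such that $LI_T\lesssim\per(S)\lesssim L$.
\end{proposition}
\begin{proof}
Let $\ell=\lfloor L/(4m)\rfloor$ and $\eta=2^{-\ell}$. For $x\in X_\eta$ and $2\ell\le k<3\ell$ we define a \emph{candidate} $K(x,k)$ of diameter $r=2^{-k}$. The ball of radius $3r$ centered at $x-3ru(x)$ lies in $D$. Take a homothet of diameter $r$ containing its center, and slide it in direction $u(x)$ until its escape distance is $\eps r$. The resulting body $K(x,k)$ lies in $D\cap B(x,4r)$.

For $k=2\ell,\dots,3\ell-1$ in turn, add candidates of diameter $2^{-k}$ to $S$ for as long as one can be added without overlap. By Lemma~\ref{lem:count}(b), we have $\per(S)\lesssim L$, and $S$ has $O(2^{3\ell m})\le n$ members.

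Every candidate $K(x,k)$ meets some $K\in S$ with $r(K)=2^{j-k}$, $0\le j<\ell$, and then $x\in N(K,2^{2-j}r(K))$. Necessarily $j\le T+2$: if $\eps=2^{-T}$ the shadow is empty otherwise, and if $\eps=0$ then $\ell\le T$. With $J=\min\{\ell-1,T+2\}$, it follows that
\begin{equation}\label{eq:cover}
\ell\int_{X_\eta}\frac{{\rm d}x}{V_T(u(x))}\le\sum_{K\in S}\ \sum_{j=0}^{J}\int_{X_\eta\cap N(K,2^{2-j}r(K))}\frac{{\rm d}x}{V_T(u(x))}.
\end{equation}
Fix $K\in S$ of diameter $r$. Choose a point of $X_\eta\cap N(K,4r)$ at which the integrand is at least half its supremum on this set, and let $u$ be the normal there. Since $r/\eta\le2^{-\ell}$, Lemma~\ref{lem:shadow}(b) applies with $t=2^{-j}$ for all $j\le J$. The contribution of $K$ to~\eqref{eq:cover} is thus
$$\lesssim\frac{r^m}{V_T(u)}\sum_{j=0}^{T+2}\big(\mu(B(u,2^{-j/2}))+2^{-j/2}\big)\lesssim r^m.$$
By Lemma~\ref{lem:roll}, the left side of~\eqref{eq:cover} is at least $\ell(I_T-O(\eta))$. This is $\gtrsim LI_T$, because $I_T\gtrsim1/L$.
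\end{proof}

\paragraph{Proof of Corollary~\ref{cor:class}.}
As $n\to\infty$, the function $1/U_{1/n}$ decreases to $1/U_0$, which gives (i). Next, $f(n)\asymp(L+1)I_L$, and $(L+1)/V_L(u)$ increases to $1/\mu(\{u\})$. So $f$ is bounded if and only if $\int{\rm d}\sigma_D(u)/\mu(\{u\})<\infty$, which is (ii).

For (iii), suppose that $g>0$ is nondecreasing on the positive integers and $g(s)/s$ is nonincreasing. Then $g^*(t)=\inf_sg(s)(1+t/s)$ is positive, nondecreasing and concave on $[0,\infty)$, and $g\le g^*\le2g$. Taking $g(s)=sI_{s-1}$ proves the first assertion.

Conversely, given $\psi$, take $g(s)=s/\psi(s)$. The numbers $b_j=g^*(j+1)-g^*(j)$, $j\ge1$, are nonnegative and nonincreasing. Start with the uniform measure on the sphere. For each facet normal $u$ of the cube, add an atom of mass $\lim b_j$ at $u$, and for each $j\ge1$ an atom of mass $b_j-b_{j+1}$ at distance $2^{-j}$ from $u$. Do this symmetrically about the origin. By Minkowski's existence theorem~\cite[Section~8.2]{Sch}, a finite even measure not concentrated on a great subsphere is $\sigma_C$ for some convex body $C$. At the facet normals of the cube, $\sigma_C(B(u,2^{-j}))=b_j+O(2^{-j})$, so $V_L(u)\asymp g(L)$. Thus $f(n)\asymp L/g(L)\asymp\psi(\log n)$. \qed

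\section{The Trade-off with the Escape Distance: Proof of Theorem~\ref{thm:esc}}

If $\esc(S)\le E$ and $H>0$, then
\begin{equation}\label{eq:markov}
\per(\{K\in S:\esc(K)>Hr(K)\})\lesssim E/H.
\end{equation}

\paragraph{The range $E\le\log n$.}
For the upper bound, let $T=\max\{1,\lfloor\frac12\log(1/\delta)\rfloor\}$ and $H=2^{-T}$. The bodies in~\eqref{eq:markov} contribute $O(\sqrt\delta L)\lesssim L/(T+1)\lesssim LI_T$. The others contribute $O(LI_T)$ by Proposition~\ref{pro:upper}.

If $\delta=1/n$, the lower bound is Theorem~\ref{thm:main}. Otherwise apply Proposition~\ref{pro:lower} with $T=\lceil\log(1/\delta)\rceil+T_0$. The packing has $\esc(S)\lesssim2^{-T}L\lesssim2^{-T_0}E$, so $\esc(S)\le E$ for a large constant $T_0$. For both bounds, \eqref{eq:VU} converts $V_T$ to $U_\delta$.

\paragraph{The range $\log n\le E\le n^{2/d}$.}
Let $\Lambda=\log(2n^{2/d}/E)$, so that $1\le\Lambda\le2\log n$. For the upper bound take $H=\sqrt{E/\Lambda}\ge1/2$. The bodies with $\esc(K)\le Hr(K)$ and $\rho\le r(K)<2\rho$ lie in a region of volume $O(\min\{1,H\rho\})$. Their total perimeter is therefore $O(\min\{1/\rho,H,n\rho^m\})$. Summing over dyadic $\rho$ gives $O(H\log(2+n/H^d))$. This is $O(H\Lambda)$, since $n/H^d=(\Lambda2^{\Lambda-1})^{d/2}$. Together with~\eqref{eq:markov}, we get $\per(S)\lesssim\sqrt{E\Lambda}$.

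For the lower bound take $H=c\sqrt{E/\Lambda}$, with a small constant $c$. If $H<8$, then $\sqrt{E\Lambda}\lesssim\log n\asymp f(n,\log n)\le f(n,E)$. So let $H\ge8$. For $\rho\le\rho_D/(4H)$, the points of $D$ whose distance from $\partial D$ lies in $[\frac54H\rho,\frac74H\rho]$ form a set of volume $\asymp H\rho$. Choose a maximal $3\rho$-separated subset of it, and a homothet of diameter $\rho$ through each chosen point. This gives $\asymp H\rho^{-m}$ disjoint bodies, all of whose points are at distance strictly between $H\rho$ and $2H\rho$ from $\partial D$. They contribute $\asymp H$ to $\per(S)$ and $O(H^2)$ to $\esc(S)$.

Do this for $\lceil\Lambda/2\rceil$ distinct powers of two $\rho$ in the interval $[(c_1H/n)^{1/m},\rho_D/(4H)]$. For a large constant $c_1$, at most $n$ bodies are used. The ratio of the endpoints is a constant multiple of $(n/H^d)^{1/m}\ge c^{-1}2^{(\Lambda-1)/2}$, so there are enough powers of two when $c$ is small. Finally, $\esc(S)\lesssim H^2\Lambda=c^2E$, which gives $\esc(S)\le E$ for small $c$, and $\per(S)\asymp H\Lambda\asymp\sqrt{E\Lambda}$.

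\paragraph{The range $E\ge n^{2/d}$.}
The lower bound follows by monotonicity in $E$. The upper bound follows from $\sum_Kr(K)^d\lesssim1$ and H\"older's inequality. \qed

\section{The Leading Term in the Plane: Proof of Theorem~\ref{thm:lead}}

From now on $d=2$. Let $c_0>0$ be such that $B(0,c_0)\subset C-C$. By Lemma~\ref{lem:count}(a), the bodies of a packing that have diameter in $[\rho,2\rho]$ and meet a curve of length $\lambda\gtrsim\rho$ have total perimeter $O(\lambda)$. We also use the \emph{chord--arc property}: for some constant $A_D\ge1$, any two points $p,p'\in\partial D$ are joined by a boundary arc of length at most $A_D\|p-p'\|$. It holds because radial projection of $\partial D$ to a circle about an interior point is bi-Lipschitz.

\subsection{The Ford Packing Is Optimal on a Line}

Given $u$, choose coordinates so that $u$ points downward and the origin is a lowest point of $C$. We call the first coordinate of $z$ the \emph{position} of $rC+z$. The standing homothets are the bodies $rC+(x,0)$. Let
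$$\Phi(r,r')=\max\{t:(t,0)\in rC-r'C\}.$$
The function $\Phi$ is concave, homogeneous, nondecreasing in each variable, and at least $c_0\min\{r,r'\}$. Standing bodies of diameters $r,r'$ at positions $x\le x'$ have disjoint interiors if and only if $x'-x\ge\Phi(r,r')$, and they touch when equality holds.

Suppose that a standing body of diameter $s$ is positioned between two touching ones of diameters $r,r'$, and overlaps neither. Then $\Phi(r,s)+\Phi(s,r')\le\Phi(r,r')$, which forces
\begin{equation}\label{eq:between}
s<\min\{r,r'\}.
\end{equation}
The sum $\Phi(r,s)+\Phi(s,r')$ is concave and nondecreasing in $s$, and eventually exceeds $\Phi(r,r')$. So equality holds for at most one $s$, and the body inserted in the Ford construction is unique. By~\eqref{eq:between} and the monotonicity of $\Phi$, it overlaps no body beyond its two neighbors. Thus the Ford packing is indeed a packing.

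\begin{proposition}\label{pro:ford}
Among packings of standing homothets with period $1$ and at most $n$ bodies per period, the maximum total perimeter per period is $P(u,n)$.
\end{proposition}
\begin{proof}
All diameters are at most $1/c_0$. So the maximum is attained: take a limit and drop the bodies that shrink to points. Let $k$ be the least number of bodies per period in an optimal packing. Label the bodies $K_i$ from left to right, with positions $x_i$ and diameters $r_i$, where $x_0=0$. By the minimality of $k$, the optimal vectors $(x_1,\dots,x_{k-1},r_0,\dots,r_{k-1})$ form a compact set. Choose one of maximum Euclidean norm.

We claim that there are at least $2k-1$ touching pairs, counted modulo the period. For each touching pair $i<j$, concavity gives a linear form $\lambda_{ij}$ with $\Phi(r_i+a,r_j+b)\le\Phi(r_i,r_j)+\lambda_{ij}(a,b)$. If the claim fails, the equations $\dot x_j-\dot x_i=\lambda_{ij}(\dot r_i,\dot r_j)$ have a nonzero periodic solution with $\dot x_0=0$. For small $t>0$, both $(x,r)\pm t(\dot x,\dot r)$ describe packings. The perimeter is linear, so both are optimal. One of them has larger norm, a contradiction.

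Relabel so that $K_0$ is a largest body. By~\eqref{eq:between}, every touching pair has a translate with $0\le i<j\le k$. No two touching pairs cross: if $i<i'<j<j'$ and both $K_i,K_j$ and $K_{i'},K_{j'}$ touch, then \eqref{eq:between} gives $r_{i'}<r_j<r_{i'}$. A noncrossing graph on $0,\dots,k$ with $2k-1$ edges is a triangulation of the $(k+1)$-gon (a single edge if $k=1$). Hence $K_0$ touches its translate $K_k$. Going down the triangulation from the edge $\{0,k\}$, every other body is the one inserted between two earlier ones. So all the bodies belong to one translate of the Ford packing.
\end{proof}

We record three consequences, each uniform in $u$. First, taking limits of packings shows that $P(\cdot,n)$ is upper semicontinuous, hence measurable. Second, the $j$-th largest body in a period has diameter $O(1/j)$, so for constant integers $c$,
\begin{equation}\label{eq:Pbasic}
P(u,n)\lesssim L,\qquad P(u,cn)=P(u,n)+O(1).
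\end{equation}
Third, apply Lemma~\ref{lem:shadow}(a) in the halfplane, with $T=\lceil\log k\rceil$, to the bodies of diameter at least $1/k$, where $k\ge2$. As in Proposition~\ref{pro:upper}, their shadows cover each point $O(T)$ times. Hence $P(u,k)\lesssim1+T/V_T(u)\lesssim T/V_T(u)$. By Theorem~\ref{thm:main} and~\eqref{eq:VU},
\begin{equation}\label{eq:top}
f(L^{12})+\int P(u,L^{12})\dd\sigma_D(u)\lesssim f(L)\lesssim\log L .
\end{equation}

\subsection{From a Line to the Container}

Assume that $n$ is large, and put
$$\gamma=L^{-2},\qquad R=\per(D)L^{-8},\qquad\rho=L^{-11}.$$
Cut $\partial D$ into $L^8$ arcs of length $R$, none of which ends at a corner. We show that on almost all of these arcs, packings can be moved between the arc and a line with little loss.

\paragraph{Good arcs.}
For $0<t\le1$ let $M_t=C-tC=(1-t)C+t(C-C)$. The supporting line of $(1-t)C$ with normal $\nu$ cuts a chord from $M_t$. Let $e^-(\nu,t)$ and $e^+(\nu,t)$ be its endpoints, with the line oriented counterclockwise. Suppose that $K=rC+z$ and $K'=trC+z'$ satisfy $h_K(\nu)=h_{K'}(\nu)$. Then $(z'-z)/r$ lies on this line, and
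\begin{equation}\label{eq:chord}
K\text{ and }K'\text{ overlap}\iff(z'-z)/r\text{ lies strictly between }e^-(\nu,t)\text{ and }e^+(\nu,t).
\end{equation}
The set $(1-t)C$ lies in the interior of $M_t$, and every point outside it lies on exactly one of its forward supporting rays, and on exactly one backward ray. So each map $\nu\mapsto e^\pm(\nu,t)$ is a homeomorphism from the unit circle onto $\partial M_t$, a curve of length $O(1)$.

Call an arc \emph{good} if its normals span an angle of at most $\gamma$, and each of $e^\pm(\nu,t)$ travels a length of at most $\gamma^2$ as $\nu$ runs over these normals, for every integer power $t$ of $1+\gamma$ in $[1/(2n),1]$. This does not depend on the choice of the origin. There are $O(L/\gamma)$ values of $t$, and each spoils $O(\gamma^{-2})$ arcs. Hence there are $O(L^7)$ bad arcs, of total length $O(1/L)$.

\paragraph{Moving a packing.}
Fix a good arc $\Gamma$ and one of its normals $u$, and use the coordinates of the previous subsection. Call a family of homothets \emph{flat} if all its members stand, and \emph{curved} if all lie in $D$ and touch $\Gamma$. Call it \emph{rounded} if all diameters are integer powers of $1+\gamma$ in $[1/(2n),\rho]$.

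\begin{lemma}\label{lem:move}
Consider a rounded packing, flat or curved, with diameters $r_i$ and with positions $x_i$ in an interval of length $O(R)$. After deleting bodies of total perimeter $O(R)$, the following holds for every $y\in\RR$: any flat or curved family with diameters $r_i$ and positions $(1+\gamma)x_i+y$ is a packing.
\end{lemma}
\begin{proof}
Any two members $K,K'$ of a flat or curved family satisfy $h_K(\nu)=h_{K'}(\nu)$ for some normal $\nu$ of $\Gamma$. In the flat case take $\nu=u$. In the curved case $h_K-h_{K'}$ is nonnegative at a normal where $K$ touches $\Gamma$ and nonpositive at one where $K'$ does, so it vanishes in between.

Let $J(\nu,t)$ be the open interval between the first coordinates of $e^\pm(\nu,t)$. By~\eqref{eq:chord}, two members with $t=r_j/r_i\le1$ overlap exactly when $\xi=(x_j-x_i)/r_i$ lies in $J(\nu,t)$. We have $J(u,t)\supset(-c_0t,c_0t)$, and each endpoint of $J(\nu,t)$ varies by at most $\gamma^2$ over the normals of $\Gamma$.

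Delete body $j$ if $|x_j-x_i|<\gamma r_i$ for some $i\ne j$ with $r_i\ge r_j$. Since the two do not overlap, $|\xi|\ge c_0t-\gamma^2$, and so $r_j\lesssim\gamma r_i$. The bodies deleted because of $i$ thus have diameters $O(\gamma r_i)$, touch a curve of length $O(\gamma r_i)$, and fall into $O(L)$ dyadic size classes. Their total perimeter is $O(\gamma Lr_i)$. As $\sum r_i\lesssim LR$, the whole loss is $O(\gamma L^2R)=O(R)$.

For a surviving pair, $|\xi|\ge\gamma$; say $\xi\ge\gamma$. Then $\xi$ exceeds the left endpoint of its interval $J(\nu,t)$, so it is at least the right endpoint. Consequently $(1+\gamma)\xi\ge\xi+\gamma^2$ lies outside $J(\nu',t)$ for every normal $\nu'$ of $\Gamma$.
\end{proof}

A flat or curved packing with diameters in $[1/n,\rho]$ can be rounded by shrinking each body about a contact point by a factor of at most $1+\gamma$. On an interval of length $O(R)$ this costs $O(\gamma LR)=O(R)$.

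\paragraph{Upper bound.}
Let $S$ be a packing of at most $n$ bodies in $D$ touching $\partial D$. The bodies of diameter above $\rho$ number $O(1/\rho)\le L^{12}$, and contribute at most $f(L^{12})$. Those of diameter below $1/n$ contribute $O(1)$. Among the rest, those touching bad arcs contribute $O(L^7\cdot LR)=O(1)$.

Assign each remaining body to a good arc $\Gamma$ that it touches. Choose a normal $u$ of $\Gamma$ such that $P(u,n)$ is at most the average of $P(u(x),n)$ over $\Gamma$. Round the bodies of $\Gamma$ and apply Lemma~\ref{lem:move}. We obtain a flat packing in a vertical strip of width $(1+\gamma)R+O(\rho)\le(1+2\gamma)R$. Repeat it periodically and apply Proposition~\ref{pro:ford}. It follows that the bodies assigned to $\Gamma$ have total perimeter at most
$$(1+2\gamma)RP(u,n)+O(R)\le\int_\Gamma P(u(x),n)\dd x+O(R).$$
Summing over the arcs and using~\eqref{eq:top} gives $f(n)\le\int P(u,n)\dd\sigma_D+O(f(L))$.

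\paragraph{Lower bound.}
Put $Q(u)=P(u,n)-P(u,L^{12})$. For each good arc $\Gamma$, choose a normal $u$ at which $Q$ is at least its average over $\Gamma$. Take the $n$ largest bodies in each period of the Ford packing for $u$. Delete those of diameter above $\rho$ or below $c_1/n$, where $c_1\ge1$ is a large constant. The remaining perimeter per period is at least $Q(u)-O(1)$. By averaging, the bodies with positions in some interval of length $(1-5\gamma)R$ have total perimeter at least $RQ(u)-O(R)$. Round them and apply Lemma~\ref{lem:move}.

The arc $\Gamma$ is the graph of a function of slope $O(\gamma)$ over an interval of length at least $(1-\gamma)R$. So the new positions can be placed in this interval, at distance at least $\gamma R$ from its ends. Lower each body vertically onto $\Gamma$. It then lies within $O(\rho)=o(\gamma R)$ of a point of $\Gamma$ whose distance from $\partial D\setminus\Gamma$ is $\gtrsim\gamma R$, by the chord--arc property. Hence these bodies lie in $D$, and bodies on different arcs are disjoint. Bodies on the same arc do not overlap by Lemma~\ref{lem:move}.

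All diameters are at least $c_1/(2n)$, so there are $O(n/c_1)\le n$ bodies. The bad arcs contribute $O(1)$ to $\int Q\dd\sigma_D$, by~\eqref{eq:Pbasic}. Therefore $f(n)\ge\int Q\dd\sigma_D-O(1)$. With~\eqref{eq:top}, this proves the first assertion of the theorem.

\subsection{The Limit}\label{ssec:limit}

We claim that $P(u,kn)\le P(u,k)+P(u,n)+O(1)$. Consider one period of a packing with at most $kn$ bodies per period. The bodies of diameter at least $1/k$ number $O(k)$, and contribute at most $P(u,k)+O(1)$ by~\eqref{eq:Pbasic}. Those of diameter below $1/(kn)$ contribute $O(1)$. Cut the period into $k$ equal strips by vertical lines. The remaining bodies that meet a given line contribute $O(1/k)$, since there are $O(1)$ of them in each dyadic size class. Each strip contains $O(n)$ remaining bodies, and by Proposition~\ref{pro:ford} these contribute at most $(P(u,n)+O(1))/k$. This proves the claim.

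By Fekete's subadditivity lemma, $P(u,2^T)/T$ converges. Monotonicity in $n$ gives the existence of $\kappa(u)$, and dominated convergence gives $f(n)/\ln n\to\int\kappa\dd\sigma_D$. \qed

\paragraph{Example: squares.}
Let $C$ be an axis-aligned square, and let $\alpha,\beta>0$ be the absolute values of the coordinates of $u$. In terms of side lengths, and up to reflection, $\Phi(r,r')=\min\{r/\beta,r'/\alpha\}$. A gap of length $g$ between consecutive positions thus receives a square of side $\alpha\beta g/(\alpha+\beta)$, which splits it in the ratio $\beta:\alpha$. The logarithms of the lengths of the gaps containing a random point form a random walk with bounded negative steps. By Wald's identity, the gaps of length at least $1/n$ have total length $(1+o(1))\ln n/h$, where $h$ is the entropy of the distribution $(\alpha,\beta)/(\alpha+\beta)$. Hence
$$\kappa(u)=\frac{4\alpha\beta}{(\alpha+\beta)\ln(\alpha+\beta)-\alpha\ln\alpha-\beta\ln\beta},$$
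while $\kappa(u)=0$ in the four axis directions.

\section{Disks in a Convex Container: Proof of Theorem~\ref{thm:disks}}

The Ford circle at a reduced fraction $p/q$ has radius $1/(2q^2)$~\cite{Ford}. Euler's function satisfies $\sum_{q\le Q}\varphi(q)\asymp Q^2$ and $\sum_{q\le Q}\varphi(q)/q^2=\frac6{\pi^2}\ln Q+O(1)$~\cite[Chapter~3]{Ap}. So $P(n):=P(u,n)=\frac3\pi\ln n+O(1)$. Let $\ell=\per(D)$, and parametrize $\partial D$ by arc length $s\in\RR/\ell\mathbb Z$. Two standing disks of radii $r,r'$ have disjoint interiors exactly when their positions differ by at least $2\sqrt{rr'}$.

\paragraph{Upper bound.}
Let two disks of a packing in $D$ have radii $r,r'$ and centers $c,c'$, and touch $\partial D$ at $p,p'$. Project either boundary arc from $p$ to $p'$ onto the convex hull of the two disks by the nearest point map. The image is a path from $p$ to $p'$ in the boundary of the hull, so it contains an outer common tangent segment. The arc therefore has length at least
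$$\sqrt{\|c-c'\|^2-(r-r')^2}\ge2\sqrt{rr'}.$$
Also $\ell\ge2r$. So unrolling $\partial D$ turns the packing into a packing of standing disks with period $\ell$. Proposition~\ref{pro:ford} gives $f(n)\le\ell P(n)$.

\paragraph{Lower bound.}
Let $\tau$ be the measure that assigns to an arc of $\partial D$ its total turning angle, and let
$$M(s)=\sup_{0<h\le\ell/2}\tau([s-h,s+h])/h.$$
By the Hardy--Littlewood maximal inequality for finite measures, $\{M>\lambda\}$ has length $O(1/\lambda)$. Hence $\sqrt M$ is integrable.

Take the $n$ largest Ford disks in a period, scale them by $\ell$, and shift them by a uniformly random amount. Let $R_i$ be their radii and $s_i$ their positions. Put $\eps_i=8A_DR_iM(s_i)$. If $\eps_i\ge1$, discard disk $i$. Otherwise $s_i$ is not a corner, and we place a disk of radius $r_i=(1-\eps_i)R_i$ tangent to $\partial D$ at $s_i$, on the inner side. Since $\min\{1,\eps\}\le\sqrt\eps$, the expected loss of perimeter is
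$$\lesssim\sum_iR_i^{3/2}\lesssim\sum_q\varphi(q)/q^3=O(1).$$

It remains to check that we have a packing in $D$. Suppose that disks $i$ and $j$ overlap, where $r=r_i\ge r'=r_j$. Let $p,p'$ be their points of tangency and $u,u'$ the normals there, so that the centers are $c=p-ru$ and $c'=p'-r'u'$. As $\|p-p'\|\le4r$, the shorter arc from $p$ to $p'$ has length $h\le4A_Dr$. Its turning angle is $\theta\le hM(s_i)\le\eps_i/2$. We have $\|p-p'\|\ge h\cos\theta$, and both $|\ip{p-p'}{u}|$ and $|\ip{p-p'}{u'}|$ are at most $h\theta$. Since $\theta^2\le\eps_i/2$ and $4rM(s_i)\le\eps_i/2$,
\begin{equation}\label{eq:centers}
\|c-c'\|^2\ge h^2(1-\theta^2)-4rh\theta+(r-r')^2\ge(1-\eps_i)h^2+(r-r')^2.
\end{equation}
The Ford disks do not overlap, so $h^2\ge4R_iR_j$. The right side of~\eqref{eq:centers} is then at least $(r+r')^2$, a contradiction.

The same computation with $r'=0$ shows that no point $p'\in\partial D$ lies in the interior of disk $i$. As this disk meets the interior of $D$, it is contained in $D$. Thus $f(n)\ge\ell P(n)-O(1)$. \qed

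\begin{thebibliography}{99}

\bibitem{AG} A.~Akopyan and A.~Glazyrin, On the total perimeter of pairwise disjoint convex bodies, \emph{Studia Sci. Math. Hungar.} \textbf{61(3)} (2024); arXiv:2308.16340.

\bibitem{Ap} T.~M. Apostol, \emph{Introduction to Analytic Number Theory}, Springer, New York, 1976.

\bibitem{ACZ} J.~S. Athreya, C.~Cobeli, and A.~Zaharescu, Radial density in Apollonian packings, arXiv:1409.6352.

\bibitem{DT} A.~Dumitrescu and C.~D. T\'oth, On the total perimeter of homothetic convex bodies in a convex container, arXiv:1405.3950; preliminary version in \emph{Proc. APPROX 2013}, LNCS~8096, pp.~96--109.

\bibitem{Eri} K.~B. Erickson, The strong law of large numbers when the mean is undefined, \emph{Trans. Amer. Math. Soc.} \textbf{185} (1973), 371--381.

\bibitem{Ford} L.~R. Ford, Fractions, \emph{Amer. Math. Monthly} \textbf{45(9)} (1938), 586--601.

\bibitem{McM} P.~McMullen, On the inner parallel body of a convex body, \emph{Israel J. Math.} \textbf{19} (1974), 217--219.

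\bibitem{NPS} M.~Novaga, E.~Paolini, and E.~Stepanov, On the total surface area of potato packings, arXiv:2412.10905.

\bibitem{Pin} R.~Pinchasi, On the perimeter of $k$ pairwise disjoint convex bodies contained in a convex set in the plane, \emph{Combinatorica} \textbf{37} (2017), 99--125.

\bibitem{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd edition, Cambridge University Press, 2014.

\bibitem{SW} C.~Sch\"utt and E.~Werner, The convex floating body, \emph{Math. Scand.} \textbf{66} (1990), 275--290.

\end{thebibliography}
\end{document}
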